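\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\PP}{\mathfrak{P}}
\newcommand{\FN}{\mathcal{FN}_{\mathfrak{P}}}
\newcommand{\Fp}{\mathcal{F}_{p}}
\newcommand{\Is}{\operatorname{Is}}
\newcommand{\pIs}[1]{#1^{\prime}\textrm{-}\!\operatorname{Is}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Criteria for residual nilpotence]{Criteria for the residual nilpotence of generalized free products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
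Let $G$ be the generalized free product of groups $A$ and $B$ with an amalgamated subgroup $H$. A theorem of E.~V.~Sokolov gives sufficient conditions for $G$ to be residually a finite nilpotent group, assuming that $G$ induces the full pro-$p$ topologies on $H$. We remove this assumption. Our conditions are sufficient for arbitrary $A$, $B$, $H$, and they are necessary under a restriction that holds, for instance, for all non-trivial splittings with nilpotent factors. We prove a similar criterion for residual torsion-free nilpotence. When $A$ and $B$ are finitely generated nilpotent groups and $H$ is any subgroup, we characterize the residual nilpotence of $G$ and show that it is algorithmically decidable. We also answer Sokolov's question on the separability of $H$ by finite $q$-groups.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Given a class of groups $\mathcal{C}$ and a group $X$, let $\mathcal{C}^{*}(X)$ be the set of normal subgroups $N$ of $X$ with $X/N\in\mathcal{C}$. A subgroup $Y$ is \emph{$\mathcal{C}$-separable} in $X$ if it is the intersection of the subgroups $YN$, $N\in\mathcal{C}^{*}(X)$. The group $X$ is \emph{residually a $\mathcal{C}$-group} if its trivial subgroup is $\mathcal{C}$-separable. We write $\Phi$, $\Fp$, and $\FN$ for the classes of free groups, finite $p$-groups, and finite nilpotent groups whose orders involve only primes from a set $\PP$. The class $\mathcal{C}\cdot\mathcal{D}$ consists of the extensions of $\mathcal{C}$-groups by $\mathcal{D}$-groups. Throughout, $G=\langle A*B;\ H\rangle$ is the generalized free product of $A$ and $B$ with $H$ amalgamated, and $\PP$ is a non-empty set of primes.

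\medskip

We begin with what is known about the residual nilpotence of $G$. Higman~\cite{Hig} decided when a generalized free product of two finite $p$-groups is residually an $\Fp$-group, and Lichtman~\cite{Lich} characterized the residually nilpotent ordinary free products. For infinite factors and $H\ne1$, the closest result to ours is the main theorem of Sokolov's paper~\cite{Sok}, which also contains a detailed survey. Call $G$ \emph{$\Fp$-quasi-regular} with respect to $H$ if each subgroup from $\Fp^{*}(H)$ contains $N\cap H$ for some $N\in\Fp^{*}(G)$. Assume this for all $p\in\PP$, and assume that $1$ and $H$ are $\FN$-separable in both factors. Then \cite[Theorem~7]{Sok} asserts that

-- $G$ is residually a $\Phi\cdot\FN$-group and residually an $\mathcal{F}_{r}\cdot\FN$-group for every prime~$r$;

-- $G$ is residually an $\FN$-group if, for some $q\in\PP$, the subgroup $H$ is $\mathcal{F}_{q}$-separable in both factors and its elements of finite order prime to $q$ form an $\mathcal{F}_{q}$-separable subgroup of~$H$.

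Quasi-regularity is a property of $G$ itself. In~\cite{Sok} it is verified, under additional assumptions, when $H$ is locally cyclic, central, normal, periodic, or a retract. Whether the $\mathcal{F}_{q}$-separability of $H$ is necessary is left there as an open question.

The more recent literature contains the following:

-- residual nilpotence when $A$ and $B$ are torsion-free nilpotent and $H$ is an abelian retract of both~\cite[Theorem~A]{CM};

-- residual torsion-free nilpotence when $A$ and $B$ have this property and $H$ is a retract of both, obtained from a study of the associated Lie algebras~\cite{LMW};

-- criteria for graphs of groups with finite abelian vertex groups~\cite{MTV};

-- residual polynilpotence of tree products with locally cyclic edge subgroups~\cite{Sok26};

-- conditions ensuring that $A$, $B$, and $H$ do not collapse in the pro-$p$ completion of $G$~\cite{PY}.

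Caprace and Marquis~\cite[Section~1.1]{CM} point out that no intrinsic necessary and sufficient condition in the spirit of Higman's is known, even for torsion-free nilpotent factors.

\medskip

In this paper we compute, in terms of $A$, $B$, and $H$ alone, the topology that the finite $p$-quotients of $G$ induce on the factors. This makes quasi-regularity unnecessary and leads to criteria in which $H$ need not be of any of the special types above. The results are stated in the next section. We use the following notation:

\smallskip

-- $\gamma_{n}(X)$ is the $n$-th term of the lower central series of $X$, and $[x,y]=x^{-1}y^{-1}xy$;

-- $h(X)$ is the Hirsch length of a polycyclic group $X$;

-- $\pIs{\PP}(X,Y)$ is the smallest subgroup $Z$ of $X$ containing $Y$ and such that $x^{r}\in Z$ implies $x\in Z$ for every prime $r\notin\PP$; we write $\pIs{p}(X,Y)$ if $\PP=\{p\}$;

-- $\Is(X,Y)$ is defined in the same way using all primes $r$, and $Y$ is \emph{isolated} in $X$ if $\Is(X,Y)=Y$;

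-- for a fixed prime $p$, $\wh X$ is the pro-$p$ completion of $X$, and $\ol Y$ is the closure in $\wh X$ of the image of $Y\leqslant X$; inside a pro-$p$ group, $[Y,Z]$ means the closed commutator subgroup.

\section{New results}\label{s2}

Fix a prime $p$, and let $\lambda\colon\wh H\to\wh A$ and $\mu\colon\wh H\to\wh B$ be induced by the inclusions. These maps need not be injective. For a closed subgroup $L$ of $\wh H$, put
$$
D(L)=\lambda^{-1}\big([\lambda(L),\wh A]\big)\cdot\mu^{-1}\big([\mu(L),\wh B]\big).
$$
This is a closed normal subgroup of $\wh H$. Define $K(p)=\bigcap_{n\geqslant1}D^{n}(\wh H)$, and let $H(p)\leqslant H$, $A(p)\leqslant A$, and $B(p)\leqslant B$ be the pre-images of
$$
K(p),\qquad\lambda(\wh H)\,[\lambda(K(p)),\wh A],\qquad\mu(\wh H)\,[\mu(K(p)),\wh B],
$$
respectively. None of these definitions refers to $G$.

Our sufficient conditions hold for all generalized free products. For their necessity we require \emph{Condition}~$(\dagger)$, which means that one of the following holds:

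$(\alpha)$ each free factor has a subgroup $N$ properly containing $H$ such that either $H$ is nilpotent and normal in $N$, or $[N:H]\geqslant3$ and $N$ satisfies a non-trivial identity;

$(\beta)$ $A\ne H\ne B$, and $H$ is a periodic nilpotent group with finite Sylow subgroups.

\noindent By the normalizer condition, $(\alpha)$ is automatic when $A$ and $B$ are nilpotent and $A\ne H\ne B$.

\begin{theorem}\label{t1}
Let $G=\langle A*B;\ H\rangle$ be arbitrary. Consider the conditions

\textup{(i)} $\bigcap_{p\in\PP}H(p)=1$\textup{;}

\textup{(ii)} each finite subset of $(A\cup B)\setminus H$ is disjoint from $A(p)\cup B(p)$ for some $p\in\PP$.

\noindent Then the following statements hold.

\textup{1.} If \textup{(i)} and \textup{(ii)} are satisfied, then $G$ is residually an $\FN$-group.

\textup{2.} If $(\dagger)$ holds and $G$ is residually an $\FN$-group, then \textup{(i)} and \textup{(ii)} are satisfied.

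\textup{3.} If \textup{(i)} is satisfied and $\bigcap_{p\in\PP}A(p)=H=\bigcap_{p\in\PP}B(p)$, then $G$ is residually a $\Phi\cdot\FN$-group and residually an $\mathcal{F}_{r}\cdot\FN$-group for every prime $r$.
\end{theorem}

By Proposition~\ref{p51} below, $\Fp$-quasi-regularity is equivalent to the equality $K(p)=1$. In that case $H(p)$ is the kernel of $H\to\wh H$, while $A(p)$ and $B(p)$ are the closures of $H$ in the pro-$p$ topologies of the factors. Thus Statements~1 and~3 contain \cite[Theorem~7]{Sok} and show that its assumption on the torsion of $H$ is superfluous. For $H=1$, a finite-set condition like (ii) goes back to Lichtman~\cite{Lich}. Condition~$(\dagger)$ cannot be omitted from Statement~2: the free group in \cite[Example~1]{Sok} violates~(ii).

The question of Sokolov concerns Theorems~2--4 and Corollaries~1,~2 of~\cite{Sok}. The hypotheses of each of them imply $(\dagger)$; for periodic $H$, see \cite[Proposition~4.5]{Sok}. The next corollary and example answer the question for every $\PP$.

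\begin{corollary}\label{c1}
Suppose that $(\dagger)$ holds, $\PP$ is finite, and $G$ is residually an $\FN$-group. Then $H$ is $\mathcal{F}_{q}$-separable in $A$ and $B$ for some $q\in\PP$.
\end{corollary}

\begin{example}\label{e1}
For every infinite $\PP$, Section~\ref{s9} provides a torsion-free group $A$ with two generators such that $A*\ZZ$ is residually an $\FN$-group, although $A$ is not residually an $\mathcal{F}_{q}$-group for any $q\in\PP$. With $B=\ZZ$ and $H=1$, the hypotheses of all five results just mentioned are satisfied, but $H$ is not $\mathcal{F}_{q}$-separable in $A$ for any $q\in\PP$.
\end{example}

For finitely generated factors, one sequence of abstract subgroups serves all primes at once. Put $A_{1}=A$, $B_{1}=B$, $H_{1}=H$, and
\begin{equation}\label{f1}
\begin{gathered}
H_{n+1}=\big([A_{n},A]\cap H\big)\big([B_{n},B]\cap H\big),\\
A_{n+1}=H_{n+1}[A_{n},A],\qquad B_{n+1}=H_{n+1}[B_{n},B].
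\end{gathered}
\end{equation}
These are the fastest descending central series of $A$ and $B$ that induce the same series on $H$.

\begin{theorem}\label{t2}
If $A$ and $B$ are finitely generated, then $K(p)=\bigcap_{n}\ol{H_{n}}$ and
$$
H(p)=\bigcap_{n}\pIs{p}(H,H_{n}),\quad A(p)=\bigcap_{n}\pIs{p}(A,HA_{n}),\quad B(p)=\bigcap_{n}\pIs{p}(B,HB_{n}).
$$
In particular, if $(\dagger)$ holds, then $G$ is residually nilpotent if and only if $\bigcap_{n}H_{n}=1$ and each finite subset of $(A\cup B)\setminus H$ is disjoint from $\pIs{p}(A,HA_{n})\cup\pIs{p}(B,HB_{n})$ for some $p$ and $n$.
\end{theorem}

The same series govern torsion-free nilpotent quotients, with no finiteness assumption.

\begin{theorem}\label{t3}
The group $G=\langle A*B;\ H\rangle$ is residually a torsion-free nilpotent group if
$$
\bigcap_{n}\Is(H,H_{n})=1\quad\text{and}\quad\bigcap_{n}\Is(A,HA_{n})=H=\bigcap_{n}\Is(B,HB_{n}).
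$$
If $(\dagger)$ holds, then these equalities are also necessary.
\end{theorem}

When $H$ is a retract of both factors, $A_{n}=\gamma_{n}(A)$ and $B_{n}=\gamma_{n}(B)$, and one recovers the results of~\cite{CM,LMW} on retracts listed above. Recall that a group is \emph{radicable} if its elements have roots of all degrees.

\begin{corollary}\label{c2}
Let $A$, $B$, and $H$ be radicable torsion-free nilpotent groups with $A\ne H\ne B$. Then $G$ is residually nilpotent if and only if $\bigcap_{n}H_{n}=1$ and $\bigcap_{n}HA_{n}=H=\bigcap_{n}HB_{n}$.
\end{corollary}

For finitely generated nilpotent factors the answer is complete and effective.

\begin{theorem}\label{t4}
Let $A$ and $B$ be finitely generated nilpotent groups, and let $A\ne H\ne B$.

\textup{1.} The group $G$ is residually an $\FN$-group if and only if $\bigcap_{n}\pIs{\PP}(H,H_{n})=1$ and
\begin{equation}\label{f2}
\bigcap_{n}\pIs{q}(A,HA_{n})=H=\bigcap_{n}\pIs{q}(B,HB_{n})
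\end{equation}
for some $q\in\PP$. In particular, $G$ is residually nilpotent if and only if $\bigcap_{n}H_{n}=1$ and \eqref{f2} holds for some prime $q$.

\textup{2.} The following are equivalent\textup{:}

\quad\textup{(a)} $G$ is residually a torsion-free nilpotent group\textup{;}

\quad\textup{(b)} $G$ is residually an $\Fp$-group for infinitely many primes $p$\textup{;}

\quad\textup{(c)} $H$ is torsion-free and isolated in $A$ and $B$, and $A_{n}=B_{n}=1$ for $n=h(A)+h(B)+1$.

\textup{3.} There is an algorithm that, given finite presentations of $A$, $B$, $H$, the embeddings of $H$, and a finite or cofinite set $\PP$, decides whether $G$ is residually an $\FN$-group. In particular, the residual nilpotence of $G$ is decidable. The set of primes $p$ for which $G$ is residually an $\Fp$-group is computable, and it is either finite or the set of all primes.
\end{theorem}

The next two examples show that quasi-regularity can fail for all primes in a residually nilpotent group, and that \eqref{f2} is stronger than the isolatedness of $H$.

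\begin{example}\label{e2}
Let $O=\ZZ[\theta]$, where $\theta^{2}=\theta-2$, and let $H=O\oplus O$. Put $A=H\rtimes\langle s\rangle$ and $B=H\rtimes\langle t\rangle$, where $s$ and $t$ have infinite order and send $(x,y)$ to $(x,y+x)$ and $(x+\theta y,y)$, respectively. Both factors are torsion-free nilpotent of class~2. From \eqref{f1} we get $A_{n}=B_{n}=H_{n}$ for $n\geqslant2$, with
$$
H_{2k}=\theta^{k}O\oplus\theta^{k-1}O,\qquad H_{2k+1}=\theta^{k}H.
$$
Since $\theta$ has norm $2$, the groups $H/H_{n}$ are finite $2$-groups and $\bigcap_{n}H_{n}=1$. By Theorem~\ref{t4}, $G$ is residually an $\mathcal{F}_{2}$-group. However, $\theta$ is invertible in $O\otimes\ZZ_{p}$ for odd $p$, and also in one of the two factors of $O\otimes\ZZ_{2}\cong\ZZ_{2}\times\ZZ_{2}$. Hence $K(p)\ne1$ for every $p$, and \cite[Theorem~7]{Sok} does not apply for any choice of $\PP$.
\end{example}

\begin{example}\label{e3}
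Keep $H$ and $B$, and let $A=(H\times\langle z\rangle)\rtimes\langle s,u\rangle$. Here $z$ is central of infinite order, $\langle s,u\rangle\cong\ZZ^{2}$, $s$ acts as before, and $u$ multiplies $(x,y)$ by $z^{\varphi(x)}$, where $\varphi(a+b\theta)=b$. For $x=a+b\theta$ we have $\varphi(xO)=a\ZZ+b\ZZ$. No rational prime divides $\theta^{k}$, because its norm is $2^{k}$ and $\theta^{2}\equiv\theta\pmod 2$. So $\varphi(\theta^{k}O)=\ZZ$. It follows that the subgroups $H_{n}$ are unchanged and $A_{n}=H_{n}\times\langle z\rangle$ for $n\geqslant2$. Thus $\bigcap_{n}H_{n}=1$ and $H$ is isolated in both factors, yet $G$ is not residually nilpotent.
\end{example}

Two cases are not settled here. We have no necessary and sufficient condition when $(\dagger)$ fails. Also, for infinitely generated factors, residual nilpotence is weaker than the properties in Theorems~\ref{t1} and~\ref{t3}, and we characterize it only in the situation of Corollary~\ref{c2}. So the problem raised in~\cite{CM} is solved for finitely generated groups and for radicable groups, but not for all torsion-free nilpotent groups.

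\section{Some auxiliary statements}\label{s3}

The first proposition collects standard facts; see~\cite{Seg} and \cite[Propositions~3.7, 4.1, 4.3, and~4.4]{Sok}.

\begin{proposition}\label{p31}
Let $Y$ be a subgroup of a nilpotent group $X$.

\textup{1.} An element $x$ belongs to $\pIs{\PP}(X,Y)$ if and only if $x^{k}\in Y$ for some $k\geqslant1$ with no prime divisors in $\PP$. Likewise, $x\in\Is(X,Y)$ if and only if $x^{k}\in Y$ for some $k\geqslant1$.

\textup{2.} If $X$ is finitely generated, then the map $\wh Y\to\wh X$ is injective, the pre-image of $\ol Y$ in $X$ is $\pIs{p}(X,Y)$, and the index $[\Is(X,Y):Y]$ is finite.

\textup{3.} If $X$ is finitely generated and torsion-free, then it is residually an $\Fp$-group for every $p$ and embeds in a unitriangular group $\mathrm{UT}_{d}(\ZZ)$.
\end{proposition}

A group is residually an $\FN$-group exactly when each of its non-trivial elements survives in a finite $p$-group for some $p\in\PP$. A finitely generated residually nilpotent group is residually a finite nilpotent group. We use both facts without further comment.

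Let $R$ and $S$ be normal subgroups of $A$ and $B$ with $R\cap H=S\cap H$. Then $G$ maps onto the generalized free product $G_{R,S}$ of $A/R$ and $B/S$ with the images of $H$ amalgamated. We need Higman's theorem~\cite{Hig} in the form given in \cite[Proposition~5.5]{Sok}. Suppose that
$$
R=R_{0}\leqslant\ldots\leqslant R_{k}=A,\qquad S=S_{0}\leqslant\ldots\leqslant S_{k}=B
$$
are chains in $\Fp^{*}(A)$ and $\Fp^{*}(B)$ such that $R_{i}\cap H=S_{i}\cap H$ and $[R_{i+1}\cap H:R_{i}\cap H]\leqslant p$ for all $i$. Then $G_{R,S}$ is residually an $\Fp$-group.

\begin{proposition}\label{p32}
Let $N\in\Fp^{*}(G)$, $R\in\Fp^{*}(A)$, and $S\in\Fp^{*}(B)$. Suppose that $R,S\leqslant N$ and that $R\cap H=S\cap H$ has index at most $p$ in $N\cap H$. Then $G_{R,S}$ is residually an $\Fp$-group, and there is $N'\in\Fp^{*}(G)$ with $N'\cap A=R$ and $N'\cap B=S$.
\end{proposition}

\begin{proof}
Lift a chief series of $G/N$ to $G$, intersect it with $A$ and $B$, and add $R$ and $S$ at the bottom. The resulting chains satisfy the hypotheses of Higman's theorem. The factors of $G_{R,S}$ are finite, so both embed in one finite $p$-quotient of $G_{R,S}$. Take for $N'$ the kernel of the map from $G$ onto this quotient.
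\end{proof}

\begin{proposition}\label{p33}
The subgroups \eqref{f1} form descending series of normal subgroups of $H$, $A$, and $B$. Moreover, $A_{n}\cap H=H_{n}=B_{n}\cap H$ and $\gamma_{n}(A)\leqslant A_{n}\leqslant\gamma_{n}(G)$, and similarly for $B_{n}$.
\end{proposition}

\begin{proof}
Suppose that $A_{n}$ and $B_{n}$ are normal and meet $H$ in $H_{n}$. Then $H_{n+1}\leqslant H_{n}$, so $[A_{n},A]\leqslant A_{n+1}\leqslant A_{n}$, and $A_{n+1}$ is normal in $A$. By the modular law, $A_{n+1}\cap H=H_{n+1}([A_{n},A]\cap H)=H_{n+1}$. The same applies to $B$. The remaining inclusions follow from \eqref{f1} by induction.
\end{proof}

\section{Tools for the necessary conditions}\label{s4}

Identities have been used to force the separability of an amalgamated subgroup by Shirvani~\cite{Shir} and in the proof of \cite[Theorem~5]{Sok}. The next proposition is a version of that device. The commutators in its proof are those of \cite[Proposition~6.3]{Sok}, where they are attributed to Azarov and Ivanova. By a \emph{word} $w(y)$ we mean an element of $G*\langle y\rangle$.

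\begin{proposition}\label{p41}
Let $x\in A\setminus H$.

\textup{1.} If a nilpotent subgroup $U\leqslant H$ is normalized by some $b\in B\setminus H$, then there is a word $w(y)$ that vanishes on $U$ and satisfies $w(x)\notin H$.

\textup{2.} If $H\leqslant N\leqslant B$, $[N:H]\geqslant3$, and $N$ satisfies a non-trivial identity, then there is a word $w(y)$ that vanishes on $H$ and satisfies $w(x)\notin H$.

Consequently, under $(\alpha)$, every $x\in(A\cup B)\setminus H$ admits a word as in Statement~\textup{2}.
\end{proposition}

\begin{proof}
1. Put $v_{1}=[y,z]$ and $v_{k+1}=[y,v_{k}]$. By induction, the freely reduced form of $v_{k}$ begins with $y^{-1}z^{-1}$, ends with $yz$, and alternates between letters $y^{\pm1}$ and $z^{\pm1}$. Indeed, in $y^{-1}v_{k}^{-1}yv_{k}$ only the middle $y$ and the first letter of $v_{k}$ cancel. Let $c\geqslant1$ bound the class of $U$, and put $w(y)=v_{c}(y,b^{-1}yb)$. This word vanishes on $U$, and $w(x)$ has a reduced form of length greater than~$1$.

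2. We may assume that the identity is a non-trivial reduced word $\omega(s,t)$ in two variables. Choose $b_{0}=1$, $b_{1}$, $b_{2}$ in distinct left cosets of $H$ in $N$, and put
$$
y_{i}=b_{i}yb_{i}^{-1},\qquad w(y)=\omega\big(y_{0}y_{1},\ y_{2}y_{0}y_{1}y_{2}^{-1}\big).
$$
Then $w$ vanishes on $N$. After free reduction, $w$ is a product of at least two letters $y_{i}^{\pm1}$ in which adjacent letters have different indices. Since $b_{i}^{-1}b_{j}\in B\setminus H$ for $i\ne j$, the element $w(x)$ has a reduced form of length greater than~$1$.
\end{proof}

Call a normal subgroup of $G$ \emph{large} if it is not contained in $H$.

\begin{proposition}\label{p42}
Suppose that $A\ne H\ne B$ and that $[A:H]$ and $[B:H]$ are not both equal to~$2$. Then an intersection of finitely many large normal subgroups is large.
\end{proposition}

\begin{proof}
We use the action of $G$ on its Bass--Serre tree $T$~\cite{Ser}. First we show that a large normal subgroup $M$ contains a hyperbolic element. Take $g\in M\setminus H$. If $g$ is elliptic, its fixed subtree is proper, so $g$ fixes a vertex and moves an edge at that vertex. After conjugation, $g\in(A\cup B)\setminus H$, say $g\in A\setminus H$. For $b\in B\setminus H$, the element $gb^{-1}gb\in M$ is cyclically reduced of length $4$, hence hyperbolic.

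Now let $M_{1}$ and $M_{2}$ be large, and suppose that $M_{1}\cap M_{2}\leqslant H$. This intersection is normal, so it acts trivially on $T$. Therefore the actions of $M_{1}$ and $M_{2}$ commute, and $M_{2}$ preserves the axis of every hyperbolic element of $M_{1}$. A hyperbolic element of $M_{2}$ preserves only one line, so all these axes coincide. Their common line is $G$-invariant because $M_{1}$ is normal. Since $G$ is transitive on edges, $T$ is this line. Then both indices equal $2$, a contradiction.
\end{proof}

\section{The topology induced on the free factors}\label{s5}

Fix a prime $p$. Let $J$, $J_{A}$, and $J_{B}$ be the kernels of the natural maps from $\wh H$, $\wh A$, and $\wh B$ to $\wh G$. The next proposition replaces the quasi-regularity assumption. Its second statement is a relative form of \cite[Proposition~7.1]{Sok}.

\begin{proposition}\label{p51}
For arbitrary $G=\langle A*B;\ H\rangle$, the following statements hold.

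\textup{1.} We have $J=K(p)=D(K(p))$, and $K(p)$ contains every closed subgroup $L$ of $\wh H$ with $L\leqslant D(L)$.

\textup{2.} We have $J_{A}=\lambda(J)[\lambda(J),\wh A]$ and $J_{B}=\mu(J)[\mu(J),\wh B]$.

\textup{3.} An element $h\in H$ lies in $H(p)$ if and only if $\sigma(h)=1$ for every homomorphism $\sigma$ of $G$ onto a finite $p$-group. An element $a\in A$ lies in $A(p)$ if and only if $\sigma(a)\in\sigma(H)$ for every such $\sigma$. The same holds for $B(p)$.
\end{proposition}

\begin{proof}
For $N\in\Fp^{*}(G)$, let $N_{H}$, $N_{A}$, and $N_{B}$ be the pre-images of $\ol N$ in $\wh H$, $\wh A$, and $\wh B$. As $N$ varies, these open normal subgroups form downward directed families with intersections $J$, $J_{A}$, and $J_{B}$. In this notation Proposition~\ref{p32} reads as follows.

\smallskip

(E) If $R\leqslant N_{A}$ and $S\leqslant N_{B}$ are open normal subgroups of $\wh A$ and $\wh B$, and $\lambda^{-1}(R)=\mu^{-1}(S)$ has index at most $p$ in $N_{H}$, then $R=N'_{A}$ and $S=N'_{B}$ for some $N'\in\Fp^{*}(G)$.

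\smallskip

1. Let $P$ be a finite $p$-quotient of $G$. If $L$ maps into $\gamma_{n}(P)$, then $D(L)$ maps into $\gamma_{n+1}(P)$. Hence $K(p)\leqslant J$ and $D(J)\leqslant J$. The operator $D$ is monotone, so $L\leqslant D(L)$ implies $L\leqslant D^{n}(\wh H)$ for all $n$. It therefore suffices to prove that $D(J)=J$.

Suppose not. Choose an open normal subgroup $W_{0}$ of $\wh H$ that contains $D(J)$ but not $J$. Since $[J,\wh H]\leqslant D(J)$, the group $JW_{0}/W_{0}$ is central in $\wh H/W_{0}$. Let $W/W_{0}$ be a subgroup of index $p$ in it. Then $W$ is open and normal in $\wh H$, $D(J)\leqslant W$, and $[JW:W]=p$.

The subgroup $C=\lambda(J\cap W)[\lambda(J),\wh A]$ is closed and normal in $\wh A$. As $D(J)\leqslant J\cap W$, we have
$$
\lambda^{-1}(C)=(J\cap W)\,\lambda^{-1}\big([\lambda(J),\wh A]\big)=J\cap W.
$$
So the compact set $\lambda(\wh H\setminus W)$ misses $C$, and it misses some open normal subgroup $U\geqslant C$ of $\wh A$. Thus $J\cap W\leqslant\lambda^{-1}(U)\leqslant W$. In the same way we find an open normal subgroup $V$ of $\wh B$ with $J\cap W\leqslant\mu^{-1}(V)\leqslant W$.

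Put $W_{1}=\lambda^{-1}(U)\cap\mu^{-1}(V)$. The subgroup $JW_{1}$ is open and contains $J$, so by compactness $N_{H}\leqslant JW_{1}$ for some $N\in\Fp^{*}(G)$. Then
$$
N_{H}\cap W\leqslant JW_{1}\cap W=(J\cap W)W_{1}=W_{1},
$$
and consequently
$$
N_{H}\cap\lambda^{-1}(U)=N_{H}\cap W=N_{H}\cap\mu^{-1}(V).
$$
This subgroup has index at most $p$ in $N_{H}$, because $N_{H}\leqslant JW$. Apply (E) to $R=N_{A}\cap U$ and $S=N_{B}\cap V$. We obtain $N'$ with $J\leqslant N'_{H}\leqslant W$, contrary to the choice of $W$.

2. The right-hand side is the closed normal subgroup of $\wh A$ generated by $\lambda(J)$, so it lies in $J_{A}$. Conversely, let $U$ be an open normal subgroup of $\wh A$ containing $\lambda(J)$. By compactness, $N_{H}\leqslant\lambda^{-1}(U)$ for some $N$. Then (E) applies to $R=N_{A}\cap U$ and $S=N_{B}$, and gives $J_{A}\leqslant N'_{A}\leqslant U$. Intersecting over all $U$ proves the claim. The argument for $B$ is the same.

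3. The claim about $H(p)$ follows from Statement~1. By Statement~2, $A(p)$ is the pre-image of $\lambda(\wh H)J_{A}$. So it consists of the elements of $A$ whose images in $\wh G$ lie in the closure of the image of $H$.
\end{proof}

\section{Proof of Theorems~\ref{t1},~\ref{t2} and Corollary~\ref{c1}}\label{s6}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{t1}}}]
We prove Statements~1 and~3 together. Let $g\in G\setminus\{1\}$. If $g\in H$, then by (i) and Proposition~\ref{p51} it survives in a finite $p$-group with $p\in\PP$. Otherwise $g$ has a reduced form $g_{1}\ldots g_{k}$ with all $g_{i}\notin H$. By Proposition~\ref{p51}, there are primes $p_{i}\in\PP$ and subgroups $N_{i}\in\mathcal{F}_{p_{i}}^{*}(G)$ with $g_{i}\notin HN_{i}$. Under (ii), all $p_{i}$ can be taken equal to one prime $p$.

Put $N=\bigcap_{i}N_{i}$, $R=N\cap A$, and $S=N\cap B$. The image of $g$ in $G_{R,S}$ is non-trivial by the normal form theorem. Under (ii), $N\in\Fp^{*}(G)$, so $G_{R,S}$ is residually an $\Fp$-group by Proposition~\ref{p32}. This proves Statement~1. In general $G/N\in\FN$, and the kernel of $G_{R,S}\to G/N$ meets both factors trivially and is therefore free. So $G_{R,S}\in\Phi\cdot\FN$. Every such group is residually an $\mathcal{F}_{r}\cdot\FN$-group \cite[Proposition~3.8]{Sok}, and Statement~3 follows.

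We turn to Statement~2. Condition~(i) follows from Proposition~\ref{p51}.

Suppose first that $[A:H]=[B:H]=2$. Then $H$ is nilpotent by $(\dagger)$, it is normal in $G$, and $G/H$ is infinite dihedral. If $2\in\PP$, then $A(2)=B(2)=H$, and (ii) holds. If $2\notin\PP$, then $H$ maps onto every finite $p$-quotient of $G$ with $p\in\PP$. This makes $G$ nilpotent, which is impossible.

In all other cases Proposition~\ref{p42} applies. We claim that, for each $x\in(A\cup B)\setminus H$, there is a large normal subgroup $M_{x}$ that is killed by every homomorphism $\sigma$ of $G$ with $\sigma(x)\in\sigma(H)$. Under $(\alpha)$, take the normal closure of the element $w(x)$ from Proposition~\ref{p41}.

Assume $(\beta)$. Of any two Sylow subgroups of $H$ for different primes, a homomorphism onto a finite group of prime power order kills at least one. So their normal closures in $G$ intersect trivially. By Proposition~\ref{p42}, at most one Sylow subgroup of $H$ has a large normal closure. Hence $H$ has a subgroup $U$ of finite index that is normal in $G$. Let $h_{1},\ldots,h_{k}$ represent its cosets in $H$. Proposition~\ref{p41} gives words $w_{i}$ vanishing on $U$ with $w_{i}(xh_{i}^{-1})\notin H$. Let $M_{x}$ be the intersection of the normal closures of these $k$ elements; it is large. If $\sigma(x)\in\sigma(H)$, then $\sigma(xh_{i}^{-1})\in\sigma(U)$ for some $i$, so $\sigma$ kills $M_{x}$. The claim is proved.

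Suppose that a finite set $E\subseteq(A\cup B)\setminus H$ meets $A(p)\cup B(p)$ for every $p\in\PP$. The subgroup $\bigcap_{x\in E}M_{x}$ is large, and in particular non-trivial. By Proposition~\ref{p51}, it dies in every finite $p$-quotient of $G$ with $p\in\PP$. This contradiction proves~(ii).
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary~\ref{c1}}}]
If $A(p)\cup B(p)\ne H$ for all $p\in\PP$, choose one element of $(A(p)\cup B(p))\setminus H$ for each $p$. The resulting finite set violates (ii). So $A(q)=H=B(q)$ for some $q\in\PP$, and it remains to apply Statement~3 of Proposition~\ref{p51}.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{t2}}}]
We show by induction that $K(p)\leqslant\ol{H_{n}}$. If this holds for $n$, then $[\lambda(K(p)),\wh A]\leqslant\ol{[A_{n},A]}$. The group $A/[A_{n},A]$ is finitely generated and nilpotent, and it contains $H/(H\cap[A_{n},A])$. By Proposition~\ref{p31}, the pro-$p$ completion of the latter embeds in that of the former. In other words,
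$$
\lambda^{-1}\big(\ol{[A_{n},A]}\big)=\ol{H\cap[A_{n},A]}.
$$
The same holds for $B$, so $K(p)=D(K(p))\leqslant\ol{H_{n+1}}$. Conversely, $\bigcap_{n}\ol{H_{n}}\leqslant J=K(p)$ because $H_{n}\leqslant\gamma_{n}(G)$. Proposition~\ref{p31}, applied to $H/H_{n}$, now gives the formula for $H(p)$.

Next, $\lambda(\wh H)[\lambda(K(p)),\wh A]\leqslant\ol{HA_{n}}$. Applying Proposition~\ref{p31} to $A/A_{n}$, we get $A(p)\leqslant\pIs{p}(A,HA_{n})$ for all $n$. Conversely, a homomorphism $\sigma$ of $G$ onto a finite $p$-group kills $A_{n}$ for large $n$, and then it maps $\pIs{p}(A,HA_{n})$ into $\sigma(H)$. By Proposition~\ref{p51}, this proves the formula for $A(p)$. The case of $B(p)$ is the same.

Finally, Statement~1 of Proposition~\ref{p31} shows that
\begin{equation}\label{f3}
\bigcap_{p\in\PP}H(p)=\bigcap_{n}\pIs{\PP}(H,H_{n}).
\end{equation}
For the set of all primes, the right-hand side is $\bigcap_{n}H_{n}$. The last assertion of the theorem now follows from Theorem~\ref{t1}, since the sequences involved are descending.
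\end{proof}

\section{Torsion-free quotients. Proof of Theorem~\ref{t3} and Corollary~\ref{c2}}\label{s7}

For a nilpotent Lie algebra $\fa$ over $\QQ$, let $\exp\fa$ be the corresponding radicable torsion-free nilpotent group. The next proof is a variant of the Magnus embedding. Weight filtrations on amalgams of associative algebras and of Lie algebras have been used in~\cite{LMW} and~\cite{DMRS}, respectively.

\begin{proposition}\label{p71}
Let $\fa$ and $\fb$ be Lie algebras over $\QQ$ with a common subalgebra $\fh$. Suppose that they have central series $\fa=\fa_{1}\geqslant\ldots\geqslant\fa_{n}=0$ and $\fb=\fb_{1}\geqslant\ldots\geqslant\fb_{n}=0$ with $\fa_{i}\cap\fh=\fb_{i}\cap\fh$ for all $i$. Then $\Gamma=\langle\exp\fa*\exp\fb;\ \exp\fh\rangle$ is residually a torsion-free nilpotent group.
\end{proposition}

\begin{proof}
Choose a basis $Z$ of $\fh$ and extend it to bases $X\sqcup Z$ of $\fa$ and $Y\sqcup Z$ of $\fb$, so that each $\fa_{i}$ and each $\fb_{i}$ is spanned by the basis vectors it contains. Give the weight $2^{i}$ to a basis vector in $\fa_{i}\setminus\fa_{i+1}$ or in $\fb_{i}\setminus\fb_{i+1}$. This is consistent on $Z$. A bracket of vectors of weights $2^{i}$ and $2^{j}$ involves only vectors of weight at least $2^{\max(i,j)+1}\geqslant2^{i}+2^{j}$.

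Well-order the basis vectors so that $X<Y<Z$. Let $\mathcal{U}$ be the associative $\QQ$-algebra with these generators and the rewriting rules
$$
uv\to vu+[u,v],\quad\text{where }u>v\text{ both lie in }X\cup Z\text{ or both lie in }Y\cup Z.
$$
In any overlap of two rules, all three letters lie in $X\cup Z$ or all lie in $Y\cup Z$. So the overlap is resolved by the Jacobi identity. By the diamond lemma~\cite{Ber}, the irreducible words form a basis of $\mathcal{U}$. They have the form $m_{1}\ldots m_{k}m$, where $k\geqslant0$, the $m_{i}$ are non-empty ordered monomials alternately in $X$ and in $Y$, and $m$ is an ordered monomial in $Z$.

Rewriting never decreases the total weight of a word. Hence the spans $\mathcal{U}_{r}$ of the irreducible words of weight at least $r$ are ideals with $\mathcal{U}_{r}\mathcal{U}_{s}\subseteq\mathcal{U}_{r+s}$. The groups $1+\mathcal{U}_{1}/\mathcal{U}_{r}$ are torsion-free nilpotent, and the exponential series defines a homomorphism from $\Gamma$ to each of them. Define the \emph{block length} of a word by deleting its letters from $Z$ and counting the maximal blocks of letters from $X$ or from $Y$. Rewriting never increases the block length.

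Every element of $\exp\fa$ has the form $\exp(t_{1}x_{1})\ldots\exp(t_{l}x_{l})\exp z$ with $t_{j}\in\QQ$, $x_{1}<\ldots<x_{l}$ in $X$, and $z\in\fh$. This follows modulo $\exp\fa_{i}$ by induction on $i$, since $\fa_{i}/\fa_{i+1}$ is central. The same holds for $\exp\fb$. Take $g\in\Gamma\setminus\{1\}$ in reduced form and move the elements of $\exp\fh$ to the right. Then the image of $g$ is
$$
(1+u_{1})\ldots(1+u_{k})\exp z,
$$
where $z\in\fh$ and the $u_{i}$ are non-zero series of non-empty ordered monomials, alternately in $X$ and in $Y$. If $k=0$, then $z\ne0$, and $\exp z\ne1$ modulo $\mathcal{U}_{r}$ for large $r$. If $k\geqslant1$, choose a monomial $m_{i}$ occurring in $u_{i}$ for each $i$. Terms of the expansion that omit some $u_{i}$ have block length less than $k$. So the coefficient of the irreducible word $m_{1}\ldots m_{k}$ is the product of the coefficients of the $m_{i}$, which is non-zero. Again $g$ survives modulo $\mathcal{U}_{r}$ for large $r$.
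\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{t3}}}]
Assume the equalities, and let $g\in G\setminus\{1\}$. If $g\in H$, choose $n$ with $g\notin\Is(H,H_{n})$. Otherwise choose $n$ so that no syllable of a fixed reduced form of $g$ lies in $\Is(A,HA_{n})\cup\Is(B,HB_{n})$. The subgroups $\Is(A,A_{n})$ and $\Is(B,B_{n})$ both meet $H$ in $\Is(H,H_{n})$. Let $\exp\fa$, $\exp\fb$, and $\exp\fh$ be the Mal'cev completions of the quotients of $A$, $B$, and $H$ by these three subgroups.

The images of $A_{i}$ and $B_{i}$ give central series of $\fa$ and $\fb$. Since $A_{i}\cap H=H_{i}=B_{i}\cap H$, passing to powers shows that the $i$-th term of each series meets $\fh$ in the subalgebra given by $H_{i}$. So Proposition~\ref{p71} applies. An element of $A$ maps into $\exp\fh$ only if it lies in $\Is(A,HA_{n})$, and similarly for $B$. Hence the image of $g$ in $\Gamma$ is non-trivial, and $g$ survives in a torsion-free nilpotent group.

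Conversely, let $G$ be residually a torsion-free nilpotent group satisfying $(\dagger)$. In case $(\beta)$ we have $H=1$, so we may assume $(\alpha)$. The first equality holds because $H_{n}\leqslant\gamma_{n}(G)$. Suppose that $x\in\bigcap_{n}\Is(A,HA_{n})$ and $x\notin H$. Take $w$ from Proposition~\ref{p41} and a homomorphism $\sigma$ onto a torsion-free nilpotent group with $\sigma(w(x))\ne1$. As $\sigma$ kills some $A_{n}$, we have $\sigma(x^{k})\in\sigma(H)$ for some $k\geqslant1$. Thus $\sigma(w(x^{kj}))=1$ for all $j\in\ZZ$.

Choose a prime $p\nmid k$. The subgroup generated by the images of $x$ and of the coefficients of $w$ has a finite $p$-quotient in which $w(x)$ survives. In this quotient $x$ is a power of $x^{k}$, so $w(x)$ is trivial, a contradiction. The factor $B$ is treated in the same way.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Corollary~\ref{c2}}}]
Under the Mal'cev correspondence, the operations in \eqref{f1} become brackets, intersections, and sums. So $H_{n}$, $HA_{n}$, and $HB_{n}$ are radicable and hence isolated. Sufficiency now follows from Theorem~\ref{t3}. Conversely, $\bigcap_{n}H_{n}$ dies in every nilpotent quotient of $G$. If $x\notin H$ lies in $\bigcap_{n}HA_{n}$ or in $\bigcap_{n}HB_{n}$, then the non-trivial element $w(x)$ from Proposition~\ref{p41} also dies in every nilpotent quotient.
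\end{proof}

\section{Finitely generated nilpotent factors. Proof of Theorem~\ref{t4}}\label{s8}

In this section $A$ and $B$ are finitely generated nilpotent groups. The sum $h(A_{n})+h(B_{n})$ cannot drop more than $h(A)+h(B)$ times. So there is a least $m\leqslant h(A)+h(B)+1$ for which $[A_{m}:A_{m+1}]$ and $[B_{m}:B_{m+1}]$ are both finite. Let $\Sigma$ be the finite set of primes that divide one of these two indices or one of
$$
[\Is(H,H_{m}):H_{m}],\qquad[\Is(A,HA_{m}):HA_{m}],\qquad[\Is(B,HB_{m}):HB_{m}].
$$

\begin{proposition}\label{p81}
If $p\notin\Sigma$, then $A_{m}$ and $B_{m}$ die in every finite $p$-quotient of $G$, and
$$
H(p)=\Is(H,H_{m}),\qquad A(p)=\Is(A,HA_{m}),\qquad B(p)=\Is(B,HB_{m}).
$$
\end{proposition}

\begin{proof}
Let $\sigma$ map $G$ onto a finite $p$-group $P$, and let $L$ be the normal closure of $\sigma(A_{m}\cup B_{m})$ in $P$. Since $p\notin\Sigma$, we have $\sigma(A_{m})=\sigma(A_{m+1})$ and $\sigma(B_{m})=\sigma(B_{m+1})$. By \eqref{f1}, these subgroups lie in $[L,P]$. So $L=[L,P]$, and $L=1$. As $p\nmid[\Is(A,HA_{m}):HA_{m}]$, it follows that $\sigma(\Is(A,HA_{m}))=\sigma(H)$. Proposition~\ref{p51} gives $\Is(A,HA_{m})\leqslant A(p)$, and Theorem~\ref{t2} gives the reverse inclusion. The other two equalities are proved in the same way.
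\end{proof}

For $p\in\Sigma$ the series need not stabilize, and $K(p)$ may be irrational, as in Example~\ref{e2}. We handle these primes by means of the first-order theory of $\QQ_{p}$. Call a subset of $\QQ_{p}^{k}$ \emph{definable} if it is given by a formula without parameters in the language of valued fields. We use two theorems of Ax--Kochen and Ershov (see \cite[\S5]{PR}):

-- there is an algorithm that, given $p$ and a sentence, decides whether the sentence holds in $\QQ_{p}$;

-- the elements of $\QQ_{p}$ algebraic over $\QQ$ form an elementary substructure of $\QQ_{p}$.

\noindent We also use the standard algorithms for polycyclic groups~\cite{BCRS}. They test membership and compute presentations of subgroups, indices, normal closures, intersections, normalizers, kernels, and torsion subgroups of nilpotent groups. Isolators in a finitely generated nilpotent group can then be computed as well. Indeed, a subgroup $Y$ is isolated exactly when its normalizer modulo $Y$ is torsion-free, so one repeatedly enlarges $Y$ by this torsion. In particular, $m$ and $\Sigma$ are computable.

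The idea of coding closed subgroups by tuples in the next proposition is due to Grunewald, Segal, and Smith~\cite{GSS}.

\begin{proposition}\label{p82}
Given a prime $p$ and a finitely generated nilpotent group $X$, one can effectively identify $\wh X$ with a definable set so that the multiplication and the image of each element of $X$ are definable, and quantification over the closed subgroups of $\wh X$ is first-order. The map of completions induced by a given homomorphism of such groups is effectively definable.
\end{proposition}

\begin{proof}
By Proposition~\ref{p31}, there is a homomorphism $X\to\mathrm{UT}_{d}(\ZZ)\times P$, with $P$ a finite $p$-group, whose kernel is finite of order prime to $p$. One can be found by enumeration. It induces an embedding of $\wh X$ in $\mathrm{UT}_{d}(\ZZ_{p})\times P$. We code the elements of $P$ by integers. The multiplication in this group is definable, and so is the map $(x,t)\mapsto x^{t}$, $t\in\ZZ_{p}$. Indeed, on the first factor $x^{t}=\sum_{i<d}\binom{t}{i}(x-1)^{i}$, and on the second $x^{t}$ depends only on $t$ modulo $|P|$.

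Let $x_{1},\ldots,x_{k}$ generate the successive factors of a central series of $X$ with cyclic factors. For a tuple $l=(l_{1},\ldots,l_{k})$, put
$$
E(l)=\big\{l_{1}^{t_{1}}\ldots l_{k}^{t_{k}}\mid t_{1},\ldots,t_{k}\in\ZZ_{p}\big\}.
$$
The closure of the series has procyclic factors, and so has its intersection with any closed subgroup. Hence $\wh X=E(x_{1},\ldots,x_{k})$, and each closed subgroup of $\wh X$ equals $E(l)$ for some $l$. Conversely, $E(l)$ is compact, and being a subgroup is a first-order condition on $l$. Finally, the map induced by a homomorphism $\psi$ sends $\prod x_{i}^{t_{i}}$ to $\prod\psi(x_{i})^{t_{i}}$, so its graph is definable.
\end{proof}

\begin{proposition}\label{p83}
Given $p$, $X$, and a formula defining a closed subgroup $L$ of $\wh X$, one can compute generators of the pre-image $L^{\circ}$ of $L$ in $X$.
\end{proposition}

\begin{proof}
We use recursion on $h(X)$. Let $\psi\colon X\to\ZZ^{r}$ be the projection onto the largest free abelian quotient, and let $\wh\psi\colon\wh X\to\ZZ_{p}^{r}$ be the induced map. Decide whether some non-zero linear form on $\QQ_{p}^{r}$ vanishes on $\wh\psi(L)$.

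Suppose that there is no such form. Then $L$ has finite index modulo $[\wh X,\wh X]$. By the multilinearity of commutators, $L$ meets every lower central factor of $\wh X$ in a subgroup of finite index, so $L$ is open. Thus $L^{\circ}$ has finite index in $X$. Membership in $L^{\circ}$ is decidable, so we can enumerate its cosets and write down Schreier generators.

Suppose that such a form exists. Then there is one with algebraic coefficients. By the primitive element theorem, a multiple of it can be written as $\sum_{j<e}\xi^{j}c_{j}$, where $\xi\in\QQ_{p}$ is a root of an irreducible polynomial $f\in\QQ[t]$ of degree $e$ and the $c_{j}$ are integral linear forms, not all zero. Enumerate all tuples $(f,c_{0},\ldots,c_{e-1})$ of this kind. For each, test the sentence stating that $\sum_{j}\xi^{j}c_{j}$ vanishes on $\wh\psi(L)$ for some root $\xi$ of $f$. The search terminates.

Since $1,\xi,\ldots,\xi^{e-1}$ are linearly independent over $\QQ$, every $c_{j}$ vanishes on $\psi(L^{\circ})$. Choose $c_{j}\ne0$. Then $L^{\circ}$ lies in $Y=\ker(c_{j}\circ\psi)$, and $h(Y)<h(X)$. Replace $X$ by $Y$ and $L$ by its pre-image in $\wh Y$, which is definable by Proposition~\ref{p82}.
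\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem~\ref{t4}}}]
Condition $(\dagger)$ holds, so conditions (i) and (ii) of Theorem~\ref{t1} are necessary and sufficient.

1. By Proposition~\ref{p81}, there are only finitely many distinct pairs $(A(p),B(p))$. Arguing as in the proof of Corollary~\ref{c1}, we see that (ii) is equivalent to the equalities $A(q)=H=B(q)$ for some $q\in\PP$. Now apply Theorem~\ref{t2} and \eqref{f3}.

2. Since $G$ is finitely generated, (a) implies that $G$ is residually an $\Fp$-group for all $p$. If (b) holds, then $G$ is residually an $\Fp$-group for some $p\notin\Sigma$. By Proposition~\ref{p81} and Theorem~\ref{t1}, we get $A_{m}=B_{m}=1$, $\Is(H,1)=1$, and $\Is(A,H)=H=\Is(B,H)$. This gives (c). Finally, (c) implies (a) by Theorem~\ref{t3}.

3. Fix $p$. By Proposition~\ref{p82}, the maps $\lambda$ and $\mu$ are definable. The subgroup $[\lambda(L),\wh A]$ is the smallest closed subgroup containing all the relevant commutators, so it is definable in terms of a tuple coding $L$. The same is then true of $D(L)$. By Proposition~\ref{p51}, an element lies in $K(p)$ if and only if it lies in some closed subgroup $L$ with $L\leqslant D(L)$. Hence we can write down formulas for $K(p)$ and for the closed subgroups whose pre-images are $A(p)$ and $B(p)$. Proposition~\ref{p83} then computes $H(p)$, $A(p)$, and $B(p)$.

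Let $\PP_{0}$ consist of $\PP\cap\Sigma$ and of one prime from $\PP\setminus\Sigma$, if there is any. By Proposition~\ref{p81} and the proof of Statement~1, $G$ is residually an $\FN$-group if and only if $\bigcap_{p\in\PP_{0}}H(p)=1$ and $A(q)=H=B(q)$ for some $q\in\PP_{0}$. Both conditions can be checked. To find all $p$ for which $G$ is residually an $\Fp$-group, test each prime in $\Sigma$ and one prime outside it. By the proof of Statement~2, the answer is either a subset of $\Sigma$ or the set of all primes.
\end{proof}

\section{Construction of Example~\ref{e1}}\label{s9}

The group below is a central quotient of P.~Hall's centre-by-metabelian group~\cite{Hall}. Let $\PP$ be infinite, and let $q_{1},q_{2},\ldots$ be a sequence of primes from $\PP$ in which each of them occurs infinitely often. Put $m_{0}=e_{0}=1$. Using the Chinese remainder theorem, choose recursively $e_{n}>e_{n-1}$ with $2^{e_{n}}>2m_{n-1}$, and then $m_{n}>m_{n-1}$ with
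$$
m_{n}\equiv0\pmod{q_{n}^{e_{n}}},\qquad m_{n}\equiv q_{n}\pmod{p^{e_{n}}}\quad\text{for all primes }p\leqslant n,\ p\ne q_{n}.
$$
For $n\geqslant1$ the numbers $m_{n}$ are distinct and composite, and $m_{n}>q_{n}$.

Let $C$ be the abelian group with generators $c_{i}$, $i\in\ZZ$, and relations $c_{0}=1$, $c_{-i}=c_{i}^{-1}$, and $c_{m_{n}}=c_{q_{n}}$ for $n\geqslant1$. It is free abelian, and the elements $c_{p}$ with $p$ prime belong to a basis. Let $N$ be the central extension of $C$ by the free abelian group on symbols $a_{i}$, $i\in\ZZ$, determined by the relations $[a_{i},a_{j}]=c_{j-i}$. Put $A=N\rtimes\langle t\rangle$, where $t$ has infinite order, centralizes $C$, and sends $a_{i}$ to $a_{i+1}$. Then $A$ is torsion-free, it is generated by $a_{0}$ and $t$, and $A/C\cong\ZZ\wr\ZZ$.

\begin{proposition}\label{p91}
For $p\in\PP$, the kernel of $A\to\wh A$ is $\langle c_{p}\rangle$.
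\end{proposition}

\begin{proof}
In a finite $p$-quotient of $A$, we have $t^{m_{n}}=1$ for some $n$ with $q_{n}=p$. There $c_{p}=[a_{0},a_{m_{n}}]=1$. So the kernel contains $c_{p}$. It lies in $C$, because $\ZZ\wr\ZZ$ is residually an $\Fp$-group.

Let $c\in C\setminus\langle c_{p}\rangle$. Choose $n\geqslant p$ so large that, for $M=p^{e_{n}}$, we have $p<M/2$ and $c\in\langle c_{i}\mid|i|<M/2\rangle$. Define an $M$-periodic function $f\colon\ZZ\to C/\langle c_{p}\rangle$ by $f(i)=c_{i}\langle c_{p}\rangle$ for $|i|<M/2$, and by $f(M/2)=1$ if $p=2$. Then $f(0)=1$ and $f(-i)=f(i)^{-1}$. Moreover, $f(m_{k})=f(q_{k})$ for all $k\geqslant1$:

-- if $k<n$, this holds because $q_{k}<m_{k}<M/2$;

-- if $k\geqslant n$ and $q_{k}\ne p$, it holds because $m_{k}\equiv q_{k}\pmod M$;

-- if $k\geqslant n$ and $q_{k}=p$, both sides are trivial.

\noindent So $c_{i}\mapsto f(i)$ defines a homomorphism of $C$ onto a finitely generated free abelian group $C_{1}$, and $c$ survives in $C_{1}$.

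Form $N_{1}$ from $C_{1}$ as above, using symbols $a_{i}$, $i\in\ZZ/M\ZZ$, and the relations $[a_{i},a_{j}]=f(j-i)$. Then $A$ maps onto $N_{1}\rtimes\ZZ/M\ZZ$, and $c$ survives there. The group $N_{1}$ is finitely generated, torsion-free, and nilpotent, so it is residually an $\Fp$-group. Hence so is its extension by the finite $p$-group $\ZZ/M\ZZ$. Therefore $c$ is not in the kernel.
\end{proof}

Now take $B=\ZZ$ and $H=1$. For $p\in\PP$ we have $H(p)=B(p)=1$ and $A(p)=\langle c_{p}\rangle\ne1$. In particular, $A$ is not residually an $\Fp$-group. The subgroups $\langle c_{p}\rangle$ intersect pairwise trivially, so a finite set of non-trivial elements meets only finitely many of them. Since $\PP$ is infinite, condition~(ii) holds. By Theorem~\ref{t1}, $A*\ZZ$ is residually an $\FN$-group.

\end{document}
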